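# Cluster-graph edit distance: distortion within ten percent of optimal, in optimal dimension, and the sharp inverse-energy constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang, Tian and Wang embedded the $n$-vertex cluster graphs, under edit distance up to isomorphism, into Euclidean space of dimension less than $4n$ with distortion at most $1662\,n^{1/4}$. We give an explicit embedding of dimension $O(\sqrt n)$ and distortion at most $(2^{1/4}+o(1))n^{1/4}$, and show that every Hilbert embedding has distortion at least $(\sqrt{3\pi/8}-o(1))n^{1/4}$. The two constants differ by less than ten percent, and the dimension has optimal order. We also determine the asymptotically sharp constant in their inverse-energy inequality. It is $4\sqrt2/(3\pi)$, which disproves the conjectured value $2/3$.

## 1. Introduction

A cluster graph is a disjoint union of cliques. The isomorphism classes on $n$ vertices form the set $\mathcal P_n$ of partitions of $n$, with the metric
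$$q(\lambda,\mu)=\min_{\sigma\in S_n}|E(G_\lambda)\,\triangle\,\sigma E(G_\mu)|.$$
The *distortion* of an injective map $f$ is $\mathrm{Lip}(f)\,\mathrm{Lip}(f^{-1})$. Let $c_2(\mathcal P_n)$ be the least distortion of an embedding into Hilbert space, and $c_2^k(\mathcal P_n)$ the least distortion into $\ell_2^k$.

### Previous results

The best previous bounds that we know of are those of Liu, Wang, Tian and Wang [1, Theorem 1.1 and §4.1]:
$$\Bigl(\tfrac1{8\sqrt2}-o(1)\Bigr)n^{1/4}\le c_2(\mathcal P_n)\le1662\,n^{1/4}.$$
Their upper bound comes from an explicit map of dimension between $2n-1$ and $4n$, computable in time $O(n)$. The order $n^{1/4}$ also follows non-constructively from Chang–Naor–Ren [2].

A random projection [4] reduces the dimension to $O(\sqrt n)$, but the resulting map is not explicit. Oleszkiewicz's theorem on cubes (see [6]), applied to the cube in [1], shows that distortion $O(n^{1/4})$ requires dimension $\Omega(\sqrt n)$.

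The analytic core of [1] concerns *closed quantized sequences*. These are maps $v:\{1,\dots,N+1\}\to\mathbb Z$, with $N$ a power of two, such that
$$v(1)=v(N+1)=0,\qquad v(s)-v(s+1)\in s\mathbb Z\quad(1\le s\le N).$$
Put
$$L=\sum_s|v(s)|,\qquad T=\sum_s|v(s)-v(s+1)|,\qquad \mathcal E=\sum_I|I|^{-1/2}\Bigl(\sum_{s\in I}v(s)\Bigr)^2,$$
where $I$ runs over the dyadic subintervals of $\{1,\dots,N\}$. A pair $\lambda,\mu\in\mathcal P_n$ gives such a sequence,
$$v_{\lambda,\mu}(s)=\sum_{\lambda_i\ge s}\lambda_i-\sum_{\mu_i\ge s}\mu_i,$$
with $T\le2n$, where $N$ is the least power of two that is at least $n$.

Theorem 1.2 of [1] states that $\mathcal E\ge L^2/(63504\sqrt T)$. Conjecture 7.2 of [1] proposes that the minimum of $\mathcal E\sqrt n/L^2$ over pairs of distinct partitions tends to $2/3$.

### New results

**Theorem 1 (explicit embeddings).**

(a) For every $n\ge2$ there is an explicit map $\mathcal P_n\to\mathbb Z^k$, with $k<2\sqrt n$, of Euclidean distortion at most $\sqrt5\,n^{1/4}$.

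(b) There is an explicit map of $\mathcal P_n$ into Euclidean space of dimension $O(\sqrt n)$ with distortion at most $(1+O(n^{-1/30}))(2n)^{1/4}$.

Both maps are deterministic. They are evaluated on a single partition, given by its distinct part sizes and their multiplicities, in $O(\sqrt n)$ operations. In (b) these are real operations, including elementary functions.

**Theorem 2 (the optimal distortion).** As $n\to\infty$,
$$\bigl(\sqrt{3\pi/8}-o(1)\bigr)n^{1/4}\le c_2(\mathcal P_n)\le\bigl(2^{1/4}+o(1)\bigr)n^{1/4}.$$
If distortion is measured only on pairs with $q\le n$, the optimum is $(\sqrt{3\pi/8}+o(1))n^{1/4}$.

The constants are $1.0854\ldots$ and $1.1892\ldots$. The ratio between the upper and lower bounds thus falls from about $18800$ to less than $1.096$. We do not determine whether $c_2(\mathcal P_n)/n^{1/4}$ converges.

**Theorem 3 (all dimensions).** There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $k\ge1$,
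$$c\,n^{1/4}e^{c\sqrt n/k}\le c_2^k(\mathcal P_n)\le C\,n^{1/4}e^{C\sqrt n/k}.$$

**Theorem 4 (the sharp inverse-energy constant).**

(a) Every nonzero closed quantized sequence satisfies $\mathcal E\ge\frac38L^2/\sqrt T$.

(b) As $L\to\infty$, uniformly in $N$ and $v$, we have $\mathcal E\ge\bigl(\frac8{3\pi}-o(1)\bigr)L^2/\sqrt T$. The constant $\frac8{3\pi}$ is best possible.

(c) For pairs of partitions,
$$\lim_{n\to\infty}\ \min_{\lambda\ne\mu\in\mathcal P_n}\frac{\mathcal E(v_{\lambda,\mu})\sqrt n}{\|v_{\lambda,\mu}\|_1^2}=\frac{4\sqrt2}{3\pi}=0.6002\ldots$$

Part (c) settles Open Problem 1 of [1] and disproves Conjecture 7.2 there.

**Sources of ideas.** We take from [1] the metric $B$ and Lemma 5(ii), the use of a cube of partitions, the remainders $\rho_s$ in §6.1, and the oscillating pattern in §6.4. Cutting a poset into chains to obtain coordinates goes back to Dilworth [7]. The first map in §2 is a variant of Frobenius coordinates. The upper bound in Theorem 3 is the standard projection argument [4, 5].

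## 2. Young diagrams and a first embedding

Index the parts as $\lambda_0\ge\lambda_1\ge\cdots$, padded with zeros. The diagram
$$D_\lambda=\{(i,s)\in\mathbb Z_{\ge0}^2:s<\lambda_i\}$$
has $n$ cells, and each satisfies $(i+1)(s+1)\le n$. Column $s$ has height $h_s(\lambda)=\#\{i:\lambda_i>s\}$.

Give the cell $(i,s)$ *weight* $s$, and let $B(\lambda,\mu)$ be the weight of $D_\lambda\triangle D_\mu$. Within one row or one column, all cells of this symmetric difference belong to the same diagram. Therefore
$$B(\lambda,\mu)=\sum_i\Bigl|\binom{\lambda_i}2-\binom{\mu_i}2\Bigr|=\sum_s s\,|h_s(\lambda)-h_s(\mu)|.$$
Put $Z(\lambda)=(s\,h_s(\lambda))_s$. For any map $f$ write $\Delta f=f(\lambda)-f(\mu)$. Thus $B=\|\Delta Z\|_1$.

An *$(a,b)$-split*, where $a\ge b\ge1$, replaces a part $a+b$ of $\lambda$ by parts $a$ and $b$, producing $\mu$. For such a pair,
$$\Delta h_s=\mathbf 1_{[a,a+b)}(s)-\mathbf 1_{[0,b)}(s).\tag{1}$$
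So $D_\lambda\setminus D_\mu$ has weight $ab+\binom b2$, and $D_\mu\setminus D_\lambda$ has weight $\binom b2$. In particular
$$B\le(1+b/a)\,ab\le2ab.\tag{2}$$

**Lemma 5.** (i) A map $f$ into a normed space is $K$-Lipschitz for $q$ if $\|\Delta f\|\le Kab$ for every $(a,b)$-split.

(ii) $q\le B\le2q$.

*Proof.* (i) Align the two graphs optimally. Their intersection is a cluster graph, reached from each of them by a sequence of splits. An $(a,b)$-split deletes $ab$ edges, and the two sequences together delete exactly $q$ edges. Apply the triangle inequality.

(ii) The upper bound follows from (2) and part (i), applied to $Z$. For the lower bound, align the graphs so that their $i$-th blocks share $\min(\lambda_i,\mu_i)$ vertices for every $i$. There are then at least $\sum_i\binom{\min(\lambda_i,\mu_i)}2$ common edges, so the cost is at most $B$. ∎

For an integer $W\ge1$ put $m=\lceil\sqrt{n/W}\rceil$. Every diagram is covered by the following disjoint pieces:

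- the *strips* $\{(i,s):(j-1)W\le s<jW\}$, for $1\le j\le m$;
- the *row tails* $\{i\}\times[mW,\infty)$, for $(i+1)(mW+1)\le n$.

Let $P_W(\lambda)$ list the weight of $D_\lambda$ in each piece. It has fewer than $2\sqrt{n/W}+1$ coordinates.

**Lemma 6.** $B-4(W-1)n\le\|\Delta P_W\|_1\le B$.

*Proof.* The upper bound is clear. Cancellation can occur only in a *mixed* strip, meaning one that meets both $D_\lambda\setminus D_\mu$ and $D_\mu\setminus D_\lambda$.

If row $i$ of $D_\lambda\setminus D_\mu$ crosses a whole strip, then $h_s(\lambda)>i\ge h_s(\mu)$ throughout that strip, so the strip is not mixed. The same holds with $\lambda,\mu$ exchanged.

Row $i$ of the symmetric difference is an interval. It therefore meets at most two mixed strips, in at most $W-1$ cells each. These cells have weight at most $\lambda_i+\mu_i$ each. Summing over $i$ bounds the loss by $4(W-1)n$. ∎

**Proof of Theorem 1(a).** Take $P_1$ and discard its first coordinate, which is identically zero. Fewer than $2\sqrt n$ coordinates remain. By Lemmas 5 and 6 and Cauchy–Schwarz,
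$$\|\Delta P_1\|_2\ge q/(2\sqrt n)^{1/2}.$$
For an $(a,b)$-split, $\Delta P_1$ is a difference of two nonnegative vectors with $\ell_1$ norms at most $\frac32ab$ and $\frac12ab$. Hence $\|\Delta P_1\|_2^2\le\frac52(ab)^2$. By Lemma 5(i), the distortion is at most $\sqrt5\,n^{1/4}$.

There are at most $\sqrt{2n}$ distinct part sizes, and radix sort orders them in time $O(\sqrt n)$. The functions $i\mapsto\lambda_i$ and $s\mapsto h_s(\lambda)$ have $O(\sqrt n)$ steps. One sweep, summing arithmetic progressions, computes any $P_W$ in $O(\sqrt n)$ operations. ∎

## 3. Proof of Theorem 1(b)

The map $P_1$ assigns each cell either to its row or to its column. We now share each cell between the two. We then wrap each coordinate around a large circle, which reduces the Lipschitz constant to $1+o(1)$.

### The map

We may assume that $n$ is large. Put
$$\varepsilon=n^{-1/30},\quad M=\lceil\sqrt{2n}\rceil,\quad S=\lceil\varepsilon^3\sqrt n\rceil,\quad R=\varepsilon^{-8}\sqrt n,\quad W=\lceil72\varepsilon^{-4}\rceil.$$
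Note that $R/S^2\le\varepsilon$. Define
$$\beta(z)=\min\Bigl\{1,\max\Bigl\{0,\frac12+\frac z{2M}\Bigr\}\Bigr\},$$
so that $\beta(z)+\beta(-z)=1$. For $i\ge0$ and $s\ge S$ put
$$X_i(\lambda)=\sum_{S\le t<\lambda_i}t\sqrt{\beta(t-i)},\qquad Y_s(\lambda)=\sum_{0\le j<h_s(\lambda)}s\sqrt{\beta(j-s)}.$$
Because cells satisfy $(i+1)(s+1)\le n$, these functions vanish when their index is at least $M+\sqrt n$. Let $G=(G_k)$ list the remaining $O(\sqrt n)$ functions.

A cell in column $s\ge S$ contributes to $G$ a vector of Euclidean norm $s$ and $\ell_1$ norm at most $\sqrt2s$. Thus
$$\|\Delta G\|_2\le B,\qquad\|\Delta G\|_1\le\sqrt2B.\tag{3}$$
Let $\gamma(x)=(R\cos(x/R),R\sin(x/R))$ and $H=(\gamma(G_k))_k$. The embedding is
$$\Phi=H\oplus\varepsilon G\oplus\varepsilon(Z_s)_{s<S}\oplus\varepsilon P_W.$$
It has $O(\sqrt n)$ coordinates. Each $G_k$ is computed in constant time from the prefix sums of $\sqrt{\beta(z)}$ and $z\sqrt{\beta(z)}$ over $|z|\le M$, since $\beta$ is constant on either side of that range. The total work is $O(\sqrt n)$.

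### Expansion

Consider an $(a,b)$-split. There are three cases.

- If $a+b\le S$, then $\Delta H=0$ by (1).
- If $ab\ge6R$, then (2) and (3) give
$$\|\Delta H\|_2^2\le\sum_k\min(|\Delta G_k|,2R)^2\le2R\|\Delta G\|_1\le4\sqrt2\,Rab\le(ab)^2.$$
- Otherwise $a>S/2$ and $b/a=ab/a^2<24R/S^2\le24\varepsilon$. Then
$$\|\Delta H\|_2\le\|\Delta G\|_2\le B\le(1+24\varepsilon)ab.$$

Each of the other three summands of $\Phi$ is $2\varepsilon$-Lipschitz. By Lemma 5, $\mathrm{Lip}(\Phi)\le1+O(\varepsilon)$.

### Contraction

Since $q\le B$, it remains to prove
$$B^2\le(1+O(\varepsilon))\sqrt{2n}\,\|\Delta\Phi\|_2^2.\tag{4}$$

Suppose first that $B\ge8Wn$. Lemma 6 gives $\|\Delta P_W\|_1\ge B/2$. The map $P_W$ has at most $3\sqrt{n/W}\le\varepsilon^2\sqrt{n/8}$ coordinates. Therefore $\varepsilon^2\|\Delta P_W\|_2^2\ge B^2/\sqrt{2n}$, which proves (4).

Now suppose that $B<8Wn=O(\varepsilon^{-4}n)$. Let $D=D_\lambda\cup D_\mu$, which is again a Young diagram. Attach a number $\alpha_k\in[0,1]$ to each coordinate $G_k$:

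- for $X_i$, the maximum of $\beta(s-i)$ over row $i$ of $D$;
- for $Y_s$, the maximum of $\beta(i-s)$ over column $s$ of $D$.

An empty maximum is zero. Split the weight of each cell with $s\ge S$ as $s\beta(s-i)+s\beta(i-s)$. There is no cancellation within a row or a column, so
$$B\le\sum_{s<S}|\Delta Z_s|+\sum_k\sqrt{\alpha_k}\,|\Delta G_k|.\tag{5}$$

Let $D^*=\{(i,s)\in D:|s-i|\le M\}$. The increment $\beta(z)-\beta(z-1)$ lies in $[0,1/(2M)]$ and vanishes for $|z|>M$. Telescoping along row $i$ shows that the number attached to $X_i$ is at most
$$\beta(-i-1)+\frac{\#\{\text{cells of }D^*\text{ in row }i\}}{2M}.$$
The same argument applies to columns, and $\sum_{i\ge0}\beta(-i-1)=(M-1)/4$. Hence
$$\sum_k\alpha_k\le\frac M2+\frac{|D^*|}M.$$

At most $n$ cells of $D^*$ lie in $D_\lambda$. Of the others, at most $S(2M+1)$ have $s<S$, and at most $B/S$ have $s\ge S$. So $|D^*|\le(1+O(\varepsilon))n$, and
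$$\sum_k\alpha_k\le(1+O(\varepsilon))\sqrt{2n}.\tag{6}$$

Call $k$ *large* if $|\Delta G_k|>\varepsilon R$. By (3), there are at most $\sqrt2B/(\varepsilon R)=O(\varepsilon^3\sqrt n)$ large indices. For every other index,
$$\|\Delta\gamma(G_k)\|_2=2R\sin\frac{|\Delta G_k|}{2R}\ge(1-\varepsilon)|\Delta G_k|.$$

Apply Cauchy–Schwarz to (5). Use the coordinates $\varepsilon Z_s$ for the first sum, $\varepsilon G_k$ for large $k$, and $\gamma(G_k)$ for the remaining $k$. This gives
$$B^2\le\Bigl((1-\varepsilon)^{-2}\sum_k\alpha_k+\varepsilon^{-2}\,O(\varepsilon^3\sqrt n)\Bigr)\|\Delta\Phi\|_2^2.$$
Together with (6), this is (4). ∎

## 4. Proof of Theorem 2

The upper bound on $c_2(\mathcal P_n)$ is Theorem 1(b). We prove the other assertions.

### An arithmetic optimization

For $y>0$ and $s\ge1$ let $A_s=A_s(y)=\lfloor y/s+\frac12\rfloor$. Thus $sA_s$ is a multiple of $s$ nearest to $y$, and $A_s=0$ for $s>2y$.

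**Lemma 7.** As $y\to\infty$,
$$\sum_sA_s=O(y\log y),\qquad\sum_ssA_s=\frac{\pi^2}4y^2+O(y\log y),\qquad\sum_ss^2A_s^2=\frac{\pi^2}3y^3+O(y^2\log y).$$

*Proof.* The first estimate follows from $A_s\le2y/s$. The number of odd $k\ge1$ with $ks\le2y$ is $A_s$, and their sum is $A_s^2$. Interchanging the order of summation turns the second and third sums into
$$\sum_{\substack{k\le2y\\k\text{ odd}}}\Bigl(\frac{2y^2}{k^2}+O\Bigl(\frac yk\Bigr)\Bigr)\quad\text{and}\quad\sum_{\substack{k\le2y\\k\text{ odd}}}k\Bigl(\frac{8y^3}{3k^3}+O\Bigl(\frac{y^2}{k^2}\Bigr)\Bigr).$$
Now use $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$. ∎

For $\theta>0$ define
$$m_s(\theta)=\max_{x\in s\mathbb Z}\,(2\theta|x|-x^2)=\theta^2-\operatorname{dist}(\theta,s\mathbb Z)^2.$$
The maximum is attained at $x=sA_s(\theta)$. Lemma 7 gives
$$\sum_{s\ge1}m_s(\theta)=\frac{\pi^2}6\theta^3+O(\theta^2\log(2+\theta)).\tag{7}$$
We will use this together with the identity
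$$2\theta\Lambda-\frac{\pi^2}6\theta^3=\frac8{3\pi}\Lambda^{3/2}\qquad\text{at }\theta=\frac2\pi\sqrt\Lambda.\tag{8}$$

### The lower bound

Let $F$ map a cube $\{-1,1\}^J$ into a Hilbert space. Let $x$ be uniform on the cube, and let $x^{(s)}$ be $x$ with coordinate $s$ flipped. Enflo's inequality [3], in its Poincaré form, states that
$$\mathbb E\|F(x)-F(-x)\|^2\le4\,\mathbb E\|F-\mathbb EF\|^2\le\sum_{s\in J}\mathbb E\|F(x)-F(x^{(s)})\|^2.\tag{9}$$
Both steps are immediate from the Walsh expansion of $F$.

Take $y=\frac2\pi\sqrt n-n^{1/4}$ and $J=\{s\in\mathbb Z:y^{9/10}\le s\le2y\}$. Define $\lambda(x)$ as follows. For each $s\in J$ take $A_s$ parts, all of size $s$ if $x_s=-1$ and all of size $s+1$ if $x_s=1$. Add parts of size one to reach total $n$. This is possible for large $n$, because Lemma 7 gives $\sum_s(s+1)A_s\le n$.

Among the columns of positive weight, $x_s$ affects only column $s$. Therefore
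$$B(\lambda(x),\lambda(x'))=\sum_{s:\,x_s\ne x'_s}sA_s\le n.\tag{10}$$
Put $\Sigma=\sum_{s\in J}sA_s$. Lemma 5 only gives $q\ge\Sigma/2$ for antipodal pairs. We now remove this factor of two for almost all $x$.

Let $\phi_x(k)=\sum_{s\in J,\,s<k}sx_s$. By Kolmogorov's maximal inequality,
$$\mathbb P\bigl(\max_k|\phi_x(k)|>y^{8/5}\bigr)\le y^{-16/5}\sum_{s\le2y}s^2=O(y^{-1/5}).$$
Fix $x$ outside this exceptional event, and define $f_x(\lambda)=\sum_{s\in J}x_s\,s\,h_s(\lambda)$ on all of $\mathcal P_n$. By (1), an $(a,b)$-split has
$$\Delta f_x=\phi_x(a+b)-\phi_x(a)-\phi_x(b).$$
Again there are three cases.

- If $a+b\le y^{9/10}$, then $\Delta f_x=0$.
- If $b\le y^{-1/10}a$, then $|\Delta f_x|\le B\le(1+y^{-1/10})ab$ by (2).
- Otherwise $ab>y^{17/10}/4\ge3y^{8/5}\ge|\Delta f_x|$, for large $n$.

So $f_x$ is $(1+y^{-1/10})$-Lipschitz. Since $f_x(\lambda(x))-f_x(\lambda(-x))=\Sigma$, we obtain
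$$q(\lambda(x),\lambda(-x))\ge(1-o(1))\Sigma.$$

Suppose that a Hilbert-valued map $f$ satisfies $q\le\|\Delta f\|\le Kq$ on all pairs with $q\le n$. By (10), this covers all pairs in our cube. Applying (9) to $F(x)=f(\lambda(x))$ gives
$$(1-o(1))\Sigma^2\le K^2\sum_ss^2A_s^2.$$
The indices $s<y^{9/10}$ contribute only $O(y^{19/10})$ to $\sum_ssA_s$. By Lemma 7,
$$K^2\ge(1-o(1))\frac{(\pi^2y^2/4)^2}{\pi^2y^3/3}=\Bigl(\frac{3\pi}8-o(1)\Bigr)\sqrt n.$$
This proves both lower bounds in Theorem 2.

### The matching bound for distances up to $n$

The map $Z$ is $1$-Lipschitz into $\ell_2$. Indeed, for an $(a,b)$-split,
$$\|\Delta Z\|_2^2=\sum_{j=0}^{b-1}\bigl((a+j)^2+j^2\bigr)\le a^2\bigl(b+\tfrac53(b-1)\bigr)\le a^2b^2.$$
For any pair we have $\Delta Z_s\in s\mathbb Z$ and $\|\Delta Z\|_1\ge q$. Hence $\|\Delta Z\|_2^2\ge2\theta q-\sum_sm_s(\theta)$.

If $q\ge\sqrt n$, then (7) and (8) give $\|\Delta Z\|_2^2\ge(\frac8{3\pi}-o(1))q^{3/2}$. If $q<\sqrt n$, use $\|\Delta Z\|_2^2\ge q$, which holds by integrality. In both cases
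$$q^2\le\Bigl(\frac{3\pi}8+o(1)\Bigr)\sqrt n\,\|\Delta Z\|_2^2\qquad\text{whenever }q\le n.\qquad∎$$

## 5. Proof of Theorem 3

**Lower bound.** Let $d=\lfloor\sqrt{n/2}\rfloor$. Build the cube of §4 with $J=\{d,\dots,2d-1\}$ and with one part for each $s\in J$. By Lemma 5 and the identity in (10), points at Hamming distance $t$ satisfy $dt/2\le q\le2dt$.

Suppose that $f:\mathcal P_n\to\ell_2^k$ satisfies $q\le\|\Delta f\|\le Kq$, and put $F(x)=f(\lambda(x))$. Inequality (9) gives $K\ge\sqrt d/4$ and $\mathbb E\|F-\mathbb EF\|^2\le K^2d^3$. So at least half of the cube is mapped into a ball of radius $\sqrt2Kd^{3/2}$.

By Hoeffding's inequality, a Hamming ball of radius $d/4$ has measure at most $e^{-d/8}$. From that half we can therefore choose greedily at least $\frac12e^{d/8}$ points at mutual Hamming distance greater than $d/4$. Their images are more than $d^2/8$ apart. Comparing volumes,
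$$\tfrac12e^{d/8}\le\bigl(1+16\sqrt2K/\sqrt d\bigr)^k\le\bigl(27K/\sqrt d\bigr)^k.$$
Hence $K\ge\frac1{54}\sqrt d\,e^{d/(8k)}$.

**Upper bound.** By Theorem 1(a), we may assume $k<2\sqrt n$. Put $u=\sqrt n/k$. Compose the map of Theorem 1(a) with a matrix $\Gamma$ that has $k$ rows and independent standard Gaussian entries.

The expected operator norm of $\Gamma$ is at most the sum of the square roots of its dimensions. So $\|\Gamma\|\le6n^{1/4}$ with probability greater than $\frac12$.

For a unit vector $z$, the chi-squared lower tail bound gives $\mathbb P(\|\Gamma z\|\le\delta\sqrt k)\le(\sqrt e\,\delta)^k$. The classical estimate $|\mathcal P_n|\le e^{\pi\sqrt{2n/3}}$ shows that there are fewer than $\frac12e^{6\sqrt n}$ pairs of partitions.

Take $\delta=e^{-1/2-6u}$. By a union bound, some $\Gamma$ increases the distortion by a factor of at most $6\sqrt u\,e^{1/2+6u}\le10e^{7u}$. ∎

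## 6. Proof of Theorem 4

Let $v$ be a nonzero closed quantized sequence. In this section $W$ denotes a power of two. For a dyadic interval $I$, let $\bar v_I$ be the mean of $v$ on $I$, and let $\omega_I=\max_Iv-\min_Iv$. Put
$$V_W=\sum_{|I|=W}W\bar v_I^{\,2},\qquad r=L/T.$$
Then
$$\mathcal E=\sum_{W\le N}\sqrt W\,V_W,\qquad\sum_{|I|=W}\omega_I\le T.$$
Since $2\max|v|\le T\le2L$, we have $\frac12\le r\le N/2$. Thus every level $W\le2r$ occurs in $\mathcal E$. We will also use that the variance of $v$ on $I$ is at most $\omega_I^2/4$.

### 6.1 The universal bound

Put
$$\rho_s=\operatorname{dist}(v(s),s\mathbb Z)=\operatorname{dist}(v(s+1),s\mathbb Z).$$
In particular $\rho_N=0$.

**Lemma 8.** For every integer $a\ge1$,
$$\sum_{a<s\le N}\min\{|v(s)|,\ a+1-|v(s)|\}\le0,\qquad\text{and hence}\qquad\sum_{s>a}|v(s)|\le\frac{V_1}{a+1}.$$

*Proof.* For $a<s\le N$ write $x=|v(s)|=ks+c$, with $k\ge0$ an integer and $|c|=\rho_s$. Then $x=k(s-1)+(c+k)$, so $\rho_{s-1}\le|c|+k$. It follows that
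$$(s-a)\rho_s-(s-1-a)\rho_{s-1}\ge|c|-(s-1-a)k.$$
If $k=0$, the right side equals $x$. If $k\ge1$, it is at least $-c-ks+(a+1)k\ge a+1-x$. The left sides telescope to zero, which proves the first inequality. The second follows from $\min\{x,a+1-x\}\ge x-x^2/(a+1)$. ∎

For $\theta>0$ define
$$Q(x)=\begin{cases}x^2,&|x|\le2\theta,\\4\theta|x|-4\theta^2,&|x|>2\theta.\end{cases}$$
This function is $4\theta$-Lipschitz and satisfies $Q(x)\le x^2$. Moreover $2\theta|x|-Q(x)$ is at most $\theta^2$, and also at most $2\theta\min\{|x|,2\theta-|x|\}$.

Let $a=\max(1,\lfloor2\theta\rfloor)$. Use the first of these two bounds for $2\le s\le a$. Use the second, with Lemma 8, for $s>a$. This gives
$$V_1\ge\sum_sQ(v(s))\ge2\theta L-2\theta^3.$$
The mean of $|v-\bar v_I|$ on $I$ is at most $\omega_I/2$. So for $|I|=W$,
$$W\bar v_I^{\,2}\ge WQ(\bar v_I)\ge\sum_{s\in I}Q(v(s))-2\theta W\omega_I.$$
Summing over $I$ gives $V_W\ge2\theta(L-WT)-2\theta^3$.

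Optimize $\theta$ separately at each level. With $c_0=4/(3\sqrt3)$ we obtain $V_1\ge c_0L^{3/2}$ and $V_W\ge c_0(L-WT)_+^{3/2}$. Therefore
$$\frac{\mathcal E\sqrt T}{L^2}\ge c_0\Bigl(r^{-1/2}+\sum_{2\le W\le r}\varphi(W/r)\Bigr),\qquad\varphi(z)=\sqrt z\,(1-z)^{3/2}.\tag{11}$$

The function $\varphi$ increases on $[0,\frac14]$ and decreases on $[\frac14,1]$. Evaluating it at endpoints gives these lower bounds on the intervals $(2^{-j-1},2^{-j}]$:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\varphi\ge$ | 0.25 | 0.289 | 0.226 | 0.168 | 0.122 | 0.087 |

The $j$-th interval contributes a term to (11) once $r\ge2^{j+1}$. So the bracket in (11) is at least $\frac12$ for $r\le4$, at least $\frac14+\frac14$ for $4\le r\le16$, and at least $0.539$ for $r\ge16$. Since $c_0/2>\frac38$, **part (a) follows**.

Using all six columns, we also get
$$r\ge128\quad\Longrightarrow\quad\frac{\mathcal E\sqrt T}{L^2}\ge1.142\,c_0>0.87>\frac8{3\pi}.\tag{12}$$

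### 6.2 Low energy forces the values to be nearly quantized

By definition, the *jumps* of $v$ lie in $s\mathbb Z$. We show that when the energy is small, the *values* are close to $s\mathbb Z$ as well.

**Lemma 9.** If $\mathcal E\le10L^{3/2}$ and $L$ is large, then $\sum_{s\le N}\rho_s=O(L^{31/32})$.

*Proof.* Define the linear operator
$$(\mathcal Hw)(s)=s\sum_{s<u\le N}\frac{w(u)}{u(u-1)}.$$
Summation by parts gives
$$v(s)-(\mathcal Hv)(s)=s\sum_{u=s}^N\frac{v(u)-v(u+1)}u\in s\mathbb Z.$$
It therefore suffices to bound $\|\mathcal Hv\|_1$.

Let $e_u$ be the unit vector at $u$. Then $\mathcal He_1=0$, and for $u\ge2$,
$$\|\mathcal He_u\|_1=\frac12,\qquad\|\mathcal H(e_u-e_{u+1})\|_1=\frac2{u+1}.\tag{13}$$
For the second identity, note that the vector has sum zero and its only negative entry is $-1/(u+1)$, at $s=u$.

Choose powers of two $W,K_0,K_1$ within a factor of two of $L^{1/4},L^{3/8},L^{9/16}$ respectively. Cauchy–Schwarz gives $N\ge L^2/V_1\ge\sqrt L/10$. So $W\le K_0\le N$ for large $L$. Split $v$ into four pieces.

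1. The restriction to $s\le K_0$ has $\ell_1$ norm at most $\sqrt{K_0\mathcal E}=O(L^{15/16})$.
2. The restriction to $s>K_1$ has $\ell_1$ norm at most $\mathcal E/K_1=O(L^{15/16})$, by Lemma 8.
3. On $K_0<s\le K_1$, take the means of $v$ over dyadic intervals of length $W$. This piece has $\ell_1$ norm at most $\sqrt{K_1V_W}\le(K_1\mathcal E/\sqrt W)^{1/2}=O(L^{31/32})$.
4. The remainder is a sum over $u$ in the same middle range. Each term is $v(u)$ times an average of vectors $e_u-e_{u'}$, with $u'>K_0$ and $|u-u'|<W$.

By (13), $\mathcal H$ does not increase the $\ell_1$ norms of the first three pieces. The image of the fourth has norm at most $2WL/K_0=O(L^{7/8})$. ∎

### 6.3 The sharp lower bound

By (12) we may assume $r<128$. We may also assume $\mathcal E\le\frac8{3\pi}L^{3/2}\sqrt r$, since otherwise there is nothing to prove. Then $\mathcal E\le10L^{3/2}$, and Lemma 9 applies.

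Put $\psi_\theta(x)=(2\theta|x|-x^2)_+$. We claim that
$$\psi_\theta(x)+\sqrt2\,\psi_{\theta/3}(x)\le m_s(\theta)\qquad(x\in s\mathbb Z).\tag{14}$$
By symmetry and the definition of $m_s$, only the case $0<x<2\theta/3$ needs proof. There $s\le x$, so $m_s(\theta)\ge\theta^2-x^2/4$. Also $\theta-x/2\ge x$. Hence
$$m_s(\theta)-\psi_\theta(x)\ge(\theta-x)^2-\frac{x^2}4=\frac32\Bigl(\frac{2\theta}3-x\Bigr)\Bigl(\theta-\frac x2\Bigr)\ge\frac32\psi_{\theta/3}(x),$$
which proves (14).

The left side of (14) is an $O(\theta)$-Lipschitz function of $x$. Combining (14), (7) and Lemma 9 gives, uniformly for $0<\theta\le\sqrt L$,
$$\sum_s\bigl(\psi_\theta(v(s))+\sqrt2\,\psi_{\theta/3}(v(s))\bigr)\le\frac{\pi^2}6\theta^3+o(L^{3/2}).\tag{15}$$

Next, let $X$ be a random variable with mean $m$ and values in an interval of length $\omega$. Then
$$\mathbb E\min\{X^2,2\theta|X|\}\le m^2+\theta\omega.$$
For $\omega\le2\theta$ this follows from $\mathbb EX^2\le m^2+\omega^2/4$. For $\omega>2\theta$ it follows from
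$$\mathbb E|X|\le\sqrt{m^2+\omega^2/4}\le\omega/2+m^2/\omega.$$

Apply this on each dyadic interval, noting that $\min\{x^2,2\theta|x|\}=2\theta|x|-\psi_\theta(x)$. We get
$$V_1\ge2\theta L-\sum_s\psi_\theta(v(s)),\qquad V_W\ge2\theta\Bigl(L-\frac{WT}2\Bigr)-\sum_s\psi_\theta(v(s)).\tag{16}$$

We use (16) in two ways. First, apply (15) and (8) separately at $W=1$ and at each level $2\le W<2r<256$. This gives
$$\mathcal E\ge\Bigl(\frac8{3\pi}U(r)-o(1)\Bigr)L^{3/2},\qquad U(r)=1+\sum_{W\ge2}\sqrt W\Bigl(1-\frac W{2r}\Bigr)_+^{3/2}.\tag{17}$$

Second, suppose $r\ge1$ and put $z=1-1/r$. In $\mathcal E\ge V_1+\sqrt2V_2$, use the parameter $\theta$ for $V_1$ and $\theta/3$ for $V_2$. One application of (15), followed by (8) with $\Lambda=(1+\sqrt2z/3)L$, gives
$$\mathcal E\ge\Bigl(\frac8{3\pi}\widetilde U(r)-o(1)\Bigr)L^{3/2},\qquad\widetilde U(r)=\Bigl(1+\frac{\sqrt2}3z\Bigr)^{3/2}.\tag{18}$$

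It remains to check that $U(r)$ or $\widetilde U(r)$ is at least $\sqrt r$.

- **$r\le1$.** Here $U(r)=1$.
- **$1\le r\le\frac32$.** The function $\widetilde U^2/r=(1+\sqrt2z/3)^3(1-z)$ is log-concave on $0\le z\le\frac13$. Its endpoint values are $1$ and $1.03\ldots$, so it is at least $1$.
- **$\frac32\le r\le3$.** The tangent line at $z=\frac12$ gives $U\ge1+\sqrt2z^{3/2}\ge\frac34+\frac32z$. The function $(\frac34+\frac32z)^2(1-z)$ is log-concave on $[\frac13,\frac23]$, with endpoint values $\frac{25}{24}$ and $\frac{49}{48}$.
- **$3\le r\le4$.** Here $U(r)\ge U(3)=1+2/\sqrt3>2$.
- **$r\ge4$.** The first three columns of the table give
$$U(r)\ge\sqrt{2r}\sum_{1\le W\le2r}\varphi\Bigl(\frac W{2r}\Bigr)\ge0.765\sqrt{2r}>\sqrt r.$$

Since $L^{3/2}\sqrt r=L^2/\sqrt T$ and $r\ge\frac12$, **the inequality in part (b) follows**.

For the lower bound in (c), consider $v=v_{\lambda,\mu}$. If $L\le\sqrt n$, then $\mathcal E\ge V_1\ge L$ gives $\mathcal E\sqrt n/L^2\ge1$. Otherwise part (b) and $T\le2n$ give
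$$\frac{\mathcal E\sqrt n}{L^2}\ge\frac{4\sqrt2}{3\pi}-o(1).$$

### 6.4 Extremal sequences

For $j\ge1$ let $w_j$ be supported on $\{4j+1,\dots,4j+4\}$, with values
$$(-4j,\ 4j+2,\ 4j+2,\ -4j-4).$$
Its jumps $w_j(s)-w_j(s+1)$ at $s=4j,\dots,4j+4$ are $s$ times $1,-2,0,2,-1$ respectively. So $w_j$ is a closed quantized sequence whenever $N\ge4j+4$.

The "chirp" of [1] is built from this pattern with constant multiplicity. We use the multiplicities of Lemma 7 instead:
$$v=\sum_{j\ge1}A_j(y)\,w_j.$$
As $y\to\infty$, Lemma 7 gives
$$L=\sum_j(16j+8)A_j=4\pi^2y^2+O(y\log y).$$
The jumps at odd positions contribute exactly $L$ to $T$. Since $A_j$ is nonincreasing, the other jumps contribute
$$4A_1+\sum_{j\ge2}4j(A_{j-1}-A_j)=8A_1+4\sum_jA_j=O(y\log y).$$
Thus $T=4\pi^2y^2+O(y\log y)$.

Each $w_j$ has sum zero on its dyadic interval, so $V_W=0$ for $W\ge4$. The two remaining levels are
$$V_2=4\sum_jA_j^2=O(y^2),\qquad V_1=\sum_j(64j^2+64j+24)A_j^2\sim\frac{64\pi^2}3y^3.$$
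Therefore
$$\frac{\mathcal E\sqrt T}{L^2}\longrightarrow\frac{64\pi^2/3}{(4\pi^2)^{3/2}}=\frac8{3\pi}.$$
This proves that the constant in (b) is best possible.

Finally we realize $v$ by partitions of any large $n$. Take $y=\sqrt{n/2}/\pi-n^{1/4}$, so that $T/2\le n$ and $T/2\sim n$. Put $k_s=(v(s)-v(s+1))/s$. Give $\lambda$ exactly $\max(k_s,0)$ parts of size $s$, and give $\mu$ exactly $\max(-k_s,0)$ parts of size $s$.

Since $\sum_ssk_s=0$, both partitions have total $T/2$. Add $n-T/2$ parts of size one to each. Then $v_{\lambda,\mu}=v$, and
$$\frac{\mathcal E\sqrt n}{L^2}\longrightarrow\frac8{3\pi\sqrt2}=\frac{4\sqrt2}{3\pi}.$$
This completes the proof of (c). ∎

## References

1. J. Liu, W. Wang, Q. Tian and W. Wang, *Cluster-graph edit distance: optimal explicit embeddings, metric proxies, and complexity*, arXiv:2608.17990 (2026).
2. A. Chang, A. Naor and K. Ren, *Random zero sets with local growth guarantees*, arXiv:2410.21931 (2024).
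3. P. Enflo, *On the nonexistence of uniform homeomorphisms between $L_p$-spaces*, Ark. Mat. 8 (1969), 103–105.
4. W. B. Johnson and J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. 26 (1984), 189–206.
5. J. Matoušek, *Bi-Lipschitz embeddings into low-dimensional Euclidean spaces*, Comment. Math. Univ. Carolin. 31 (1990), 589–600.
6. A. Eskenazis, *Some geometric applications of the discrete heat flow*, arXiv:2310.01868 (2023). This states and extends the 1996 theorem of K. Oleszkiewicz.
7. R. P. Dilworth, *A decomposition theorem for partially ordered sets*, Ann. of Math. 51 (1950), 161–166.
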